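\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\vl}{\vec\lambda}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

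\begin{document}

\title[Growth Diagrams and Polygons with Arbitrary Side Lengths]{Growth Diagrams and Polygons with Arbitrary Side Lengths in the Affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $GL_m$ and minuscule side lengths, Akhmejanov showed that the distances between the vertices of a generic polygon in the affine Grassmannian form a growth diagram, and that these diagrams index the components of the polygon space. We extend this theorem to all connected reductive groups and all dominant coweights. We join the vertices by geodesics in the Bruhat--Tits building and measure the distances between all points of the resulting closed curve. On a top-dimensional component the generic distances form a piecewise affine growth diagram, with the same local condition as in the minuscule case. This gives a bijection between the Satake basis and the integral diagrams. The main tools are a bending deformation and the codimension formula for contact loci in arc spaces.

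On components of smaller dimension the local condition can fail, as we show in type $G_2$. We give a second local rule, in the affine Weyl group, that computes the generic distances on every component. We also express growth diagrams through Pitman transforms, and show that this expression bounds the distances of every polygon, generic or not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Main Definition}
The diagrams in this paper are maps from a strip in the plane to a Weyl chamber. Let $G$ be a complex connected reductive group with maximal torus $T$, roots $\Phi\supset\Phi^+$ and Weyl group $W$, and let $\rho$ be half the sum of the positive roots. Put $\Lambda=\Hom(\mathbb G_m,T)$ and $V=\Lambda\otimes\R$, and let $V_+$ be the closed dominant chamber. Write $\dom(\nu)$ for the dominant element of $W\nu$, and put $\nu^*=\dom(-\nu)$. We write $\nu\le\nu'$ if $\nu'-\nu$ is a nonnegative real combination of positive coroots.

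Fix dominant coweights $\vl=(\lambda^1,\ldots,\lambda^n)$ with $n\ge2$, indexed modulo $n$, and put $|\vl|=\sum_i\lambda^i$. Let
\[
St_n=\{(s,t)\in\R^2\mid s\le t\le s+n\}.
\]
As in a matrix, $s$ increases downward and $t$ increases to the right. The \emph{first row} of a map $\gamma$ on $St_n$ is the path $t\mapsto\gamma(0,t)$. A map is \emph{piecewise affine} if it is continuous and is affine on each member of a locally finite subdivision into convex polygons.

\begin{Def}\label{def:diagram}
An \emph{affine growth diagram of type $\vl$} is a piecewise affine map $\gamma:St_n\to V_+$ with the following two properties.
\begin{enumerate}[label=(\roman*)]
\item If $i\in\Z$ and $i-1\le s\le t\le i$, then $\gamma(s,t)=(t-s)\lambda^i$ and $\gamma(t,s+n)=(t-s)(\lambda^i)^*$.
\item If $\gamma$ is affine on the top side and on the left side of a rectangle $[s,s']\times[t,t']\subset St_n$, then it satisfies the \emph{local condition}
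\begin{equation}\label{local}
\gamma(s',t')=\dom\bigl(\gamma(s',t)+\gamma(s,t')-\gamma(s,t)\bigr).
\end{equation}
\end{enumerate}
The diagram is \emph{integral} if its first row is a concatenation of Lakshmibai--Seshadri (LS) paths of shapes $\lambda^1,\ldots,\lambda^n$. These paths are recalled in \S\ref{sec:paths}.
\end{Def}

Equation \eqref{local} is the local move of van Leeuwen \cite{vL}. He also extended the move to piecewise linear paths, and Definition \ref{def:diagram} should be regarded as a cylindrical form of that construction. In \cite{Akh} the move is imposed on the unit squares of $St_n\cap\Z^2$, which suffices when the $\lambda^i$ are minuscule. For $G=SL_2$ the diagram with first row $\pi$ is
\[
\gamma(s,t)=\pi(s)+\pi(t)-2\min_{[s,t]}\pi\qquad(0\le s\le t\le n),
\]
the familiar metric of the tree coded by $\pi$.

\subsection{Polygon Configuration Spaces}
Let $\cK=\C((z))$ and $\cO=\C[[z]]$. The affine Grassmannian $Gr=G(\cK)/G(\cO)$, with base point $o$, is a subset of the Bruhat--Tits building, and the building carries a distance $d$ with values in $V_+$. The \emph{polygon space} is the variety
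\[
\Poly(\vl)=\{(g_0,\ldots,g_n)\in Gr^{n+1}\mid g_0=g_n=o,\ d(g_{i-1},g_i)=\lambda^i\}.
\]
Its dimension is at most $\langle\rho,|\vl|\rangle$, and components of this dimension are called \emph{top components}. Under the geometric Satake correspondence \cite{MV} they give the Satake basis for the invariants of the dual group in the tensor product with highest weights $\lambda^1,\ldots,\lambda^n$.

The main geometric theorem of \cite{Akh} treats $G=GL_m$ and minuscule $\vl$. It says that the generic distances $d(g_i,g_j)$ on a component form a growth diagram, and that this is a bijection. For general $\vl$ these distances cannot separate components. When $n=3$ they are all prescribed, although there may be many components. We therefore measure more. We identify a polygon with the $n$-periodic path $p$ in the building that runs along the geodesic from $g_{i-1}$ to $g_i$ at constant speed during $[i-1,i]$, and we put
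\[
D_p(s,t)=d(p(s),p(t)),\qquad (s,t)\in St_n.
\]
Our main result is Theorem \ref{thm:main}, which we state here.

\begin{ThmA}
Let $G$ be any connected reductive group and $\vl$ any sequence of dominant coweights. If $p$ is a generic point of a top component $Z$ of $\Poly(\vl)$, then $D_p$ is an integral affine growth diagram of type $\vl$ that depends only on $Z$. This defines a bijection between the top components and the integral affine growth diagrams of type $\vl$.
\end{ThmA}

If each $\lambda^i$ is a sum of dominant minuscule coweights, then every component is a top component \cite[Theorem 1.3]{Hai}. In particular, for $GL_m$ and arbitrary $\vl$ the theorem describes all components. For minuscule $\vl$, restriction to $\Z^2$ recovers the theorem of \cite{Akh} (Remark \ref{rem:minuscule}).

In general there are components of smaller dimension, and one would like the same statement for them. This is false: Example \ref{ex:G2} is an irreducible space of triangles for $G_2$ whose distances violate \eqref{local}. The remedy is to record more than the distance. We cut each side into $M$ equal edges, for a suitable $M$, and let $\delta_{i,j}$ be the relative position of $p(i/M)$ and $p(j/M)$. This is an orbit of the affine Weyl group on $V\times V$. The following is Theorem \ref{thm:all}, where the rule is written out.

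\begin{ThmB}
Let $p$ be a generic point of a component $Z$ of $\Poly(\vl)$ of any dimension. The first row of $D_p$ determines $Z$ and its dimension. The array $(\delta_{i,j})$ obeys a local rule that computes it, and with it $D_p$, from the first row.
\end{ThmB}

We do not determine which first rows occur for components of smaller dimension. Example \ref{ex:tripod} shows that the two local rules together are not a sufficient condition.

We now describe the closest earlier work. For minuscule coweights of any group, the components were indexed by paths in \cite{FKK}. In that case Theorem A is implicit in the work of Fontaine and Kamnitzer \cite{FK} on rotation. For arbitrary coweights, Goncharov and Shen \cite{GS} parametrized the top components by tropical points. The stratification by the first row comes from Gaussent--Littelmann \cite{GL}, Kapovich--Millson \cite{KM} and Gaussent--Rousseau \cite{GR}, and we claim no novelty for it (Proposition \ref{prop:strata}). Ehrig \cite{Ehr} computed the retractions of a generic gallery from the chambers at infinity. To our knowledge, these works give no local rule for the distances of non-minuscule polygons, and they do not describe generic distances on components of smaller dimension.

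The proof has two steps and does not use hives. The first step is to bend a polygon: we move one of its arcs by a root group fixing both ends of the arc. This imitates the bending of Euclidean polygons \cite{KM96}. Bending cannot change generic distances, which gives the local rule of Theorem B. However, it only detects hyperplanes that are walls of the building, whereas \eqref{local} concerns all root hyperplanes. The second step removes this discrepancy for top components. We show that $N$ times the distance function of a top component is the distance function of a top component of $\Poly(N\vl)$. After a suitable dilation, the hyperplanes in question become walls. The dilation statement is Proposition \ref{prop:dilation}, and it is proved in \S\ref{sec:arcs} with the codimension formula of Ein, Lazarsfeld and Musta\c t\u a \cite{ELM}.

\subsection{Relation to Crystals}\label{sec:crystals}
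For a simple root $\alpha$ and a continuous path $\sigma$ in $V$ starting at the origin, the \emph{Pitman transform} is
\[
\cP_\alpha\sigma(u)=\sigma(u)-\Bigl(\min_{v\le u}\alpha(\sigma(v))\Bigr)\alpha^\vee .
\]
Biane, Bougerol and O'Connell \cite[\S2]{BBO} showed that the product $\cP_{w_0}$ of these transforms along a reduced word for the longest element of $W$ is independent of the word, and that $\cP_{w_0}\cP_\alpha=\cP_{w_0}$. For a path $\sigma:[s,t]\to V$, let $\hw(\sigma)$ be the endpoint of $\cP_{w_0}(\sigma-\sigma(s))$. On a concatenation of LS paths, $\hw$ returns the highest weight of the crystal that the path generates. In \S\ref{sec:combinatorics} we prove the following.

\begin{ThmC}
Let $p$ be any point of $\Poly(\vl)$ and $\pi$ the first row of $D_p$. There is a unique affine growth diagram $\gamma$ of type $\vl$ with first row $\pi$, and
\[
d(p(s),p(t))\le\gamma(s,t)=\hw(\pi|_{[s,t]})\qquad(0\le s\le t\le n).
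\]
Equality holds for all $s,t$ if and only if
\begin{equation}\label{monge}
D_p(s,t)+D_p(s',t')\ge D_p(s',t)+D_p(s,t')\qquad\text{whenever } s\le s'\le t\le t'\le s+n .
\end{equation}
In particular, equality and \eqref{monge} hold at the generic points of every top component.
\end{ThmC}

Thus on a top component whose first row is $b_1\otimes\cdots\otimes b_n$, the generic value of $d(g_i,g_j)$ is the highest weight of the crystal generated by $b_{i+1}\otimes\cdots\otimes b_j$. This special case is close to the work of Baumann, Gaussent and Littelmann \cite{BGL}. They identified the crystal of Mirkovi\'c--Vilonen cycles of a tensor product, and proved that the Satake basis is compatible with rotation.

\section{Polygon Configurations in the Affine Grassmannian}\label{sec:geometry}
In \S\ref{sec:building} we collect facts about the building, and in \S\ref{sec:paths} we stratify the polygon space by the first row. Bending and Theorem B are the subject of \S\ref{sec:bending}. Theorem A is proved in \S\ref{sec:main}, and \S\ref{sec:examples} contains the two examples.

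\subsection{The Building and Polygon Spaces}\label{sec:building}
The extended building $\mathcal B$ of $G(\cK)$ is a CAT(0) space. It contains $V$, with a $W$-invariant norm, as an apartment. We normalize the action so that $z^\mu$ translates $V$ by $\mu$. Then $Gr$ is the orbit of the origin $o$, and $Gr\cap V=\Lambda$. The \emph{walls} of $V$ are the hyperplanes $\{\alpha=m\}$ with $\alpha\in\Phi$ and $m\in\Z$, and their reflections generate the affine Weyl group $W_a$. The root group element $u_\alpha(cz^m)$, with $c\in\C$, fixes $\{\alpha\le m\}$ pointwise. Let $H\subset G(\cK)$ be the subgroup generated by $T(\cO)$ and the root groups. We use the following standard facts \cite{BT,Tits}.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Any two closed alcoves can be moved into $V$ by one element of $H$. Any closed alcove can be moved into $V_+$ by $G(\cO)$. Two tuples of points of $V$ are conjugate under $H$ if and only if they are conjugate under $W_a$.
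\item\label{B2} The stabilizer $P_y\subset H$ of $y\in V$ is a parahoric subgroup. It acts on the directions at $y$ through its reductive quotient $L_y$, which has root system $\Phi_y=\{\alpha\in\Phi\mid\alpha(y)\in\Z\}$. The stabilizer in $L_y$ of a direction $\eta\in V$ is the parabolic subgroup whose roots satisfy $\alpha(\eta)\le0$. The group $G(\cO)\cap P_y$ is connected, and its image in $L_y$ is the parabolic subgroup whose roots satisfy $\alpha(y)\ge0$.
\end{enumerate}

The distance is defined by $d(gx,gy)=\dom(y-x)$ for $x,y\in V$ and $g\in G(\cK)$. The \emph{relative position} $\delta(x,y)$ of two points of $\mathcal B$ is the $H$-orbit of the pair. By \ref{B1} it is an element of $(V\times V)/W_a$.

Distances can be read from matrices. Let $\omega$ be a dominant weight of $G$. Choose a weight basis of the corresponding irreducible representation, with weights $\chi_a$, and let $(g_{ab})$ be the matrix of $g\in G(\cK)$. For $x,y\in V$ we have
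\begin{equation}\label{matrix}
\langle w_0\omega,d(x,gy)\rangle=\min_{a,b}\bigl(\val g_{ab}-\chi_a(x)+\chi_b(y)\bigr).
\end{equation}
Indeed, both sides depend only on the double coset $P_xgP_y$, as one checks on $T(\cO)$ and on root groups. Each double coset meets the normalizer of $T$, where both sides equal $\min_a\chi_a(gy-x)$.

Each $H$-orbit in $\mathcal B$ is a partial affine flag variety. Consider a family of pairs of points from two fixed orbits, parametrized by a variety. The relative position takes finitely many values on it, each on a locally closed set. By \eqref{matrix} the condition $d\le\nu$ is closed. For dominant vectors $\nu\le\nu'$ implies $|\nu|\le|\nu'|$, so the condition $|d|\ge c$ is open. We refer to these facts as \emph{semicontinuity}.

Fix a positive integer $M$ divisible by all the nonzero numbers $\alpha(\lambda^i)$, $\alpha\in\Phi$. The \emph{edges} of a polygon $p$ are the segments $p([j/M,(j+1)/M])$, $j\in\Z$. No wall crosses the interior of an edge, so each edge lies in a closed alcove. The pairs $(g_{i-1},g_i)$ range over a single $H$-orbit, so each point $p(t)$ and each edge depends algebraically on $p$. By \ref{B1} any two edges lie in a common apartment. Hence
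\begin{equation}\label{cells}
\text{on each square of the grid $\tfrac1M\Z^2$, we have $D_p=\dom\circ f$ with $f$ affine.}
\end{equation}
In particular $D_p$ is piecewise affine. It clearly has property (i) of Definition \ref{def:diagram}.

A point of a component $Z$ is \emph{generic} if it lies on no other component and each pair of its edges has the relative position that prevails on a dense subset of $Z$. The generic points form a set $Z^\circ$ that is dense in $Z$ and open in $\Poly(\vl)$. The function $D_p$ is the same for all $p\in Z^\circ$, and we denote it by $D_Z$.

\subsection{Hecke Paths and the First Row}\label{sec:paths}
For $\eta\in V$ put $S(\eta)=\{\alpha\in\Phi^+\mid\alpha(\eta)>0\}$. A \emph{path of type $\vl$} is a piecewise linear map $\pi:[0,n]\to V_+$ with $\pi(0)=\pi(n)=0$ whose velocities on $[i-1,i]$ lie in $W\lambda^i$. Write $\pi'_-$ and $\pi'_+$ for its one-sided derivatives.

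\begin{Def}[\cite{Lit,KM}]
A path $\pi$ of type $\vl$ is a \emph{Hecke path} if for each $t\notin\Z$ there is a chain $\pi'_-(t)=\eta_0,\eta_1,\ldots,\eta_k=\pi'_+(t)$, with $k\ge0$, such that
\[
\eta_j=s_{\beta_j}\eta_{j-1},\qquad\beta_j\in\Phi^+\cap\Phi_{\pi(t)},\qquad\beta_j(\eta_{j-1})<0 .
\]
It is an \emph{LS path} if the chains can be chosen so that $|S(\eta_j)|=|S(\eta_{j-1})|+1$ for all $j$.
\end{Def}

Along a Hecke path we have $\pi(t)-t\pi'_\pm(t)\in\Lambda$. Indeed, this holds at $t=0$, and it is preserved at integer times and by each reflection in a chain. So a Hecke path can break, or cross a wall, only at times in $\frac1M\Z$, and at these times $M\pi(t)\in\Lambda$. The LS paths of type $\vl$ are exactly the dominant closed concatenations of Littelmann's LS paths of shapes $\lambda^1,\ldots,\lambda^n$.

Let $Q(\pi)\subset\Poly(\vl)$ be the set of polygons for which $D_p$ has first row $\pi$. The next proposition is essentially contained in \cite{GL,KM,GR}. We include a proof of the form that we need.

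\begin{Prop}\label{prop:strata}
The set $Q(\pi)$ is nonempty if and only if $\pi$ is a Hecke path of type $\vl$. In that case it is locally closed and irreducible, and
\begin{equation}\label{dim}
\dim Q(\pi)=\sum_{0\le j<nM}\bigl|S(\pi'_+(j/M))\cap\Phi_{\pi(j/M)}\bigr|\le\langle\rho,|\vl|\rangle .
\end{equation}
Equality holds on the right if and only if $\pi$ is an LS path.
\end{Prop}

\begin{proof}
By \ref{B1}, each edge of a polygon is $G(\cO)$-conjugate to the corresponding piece of its first row. We may therefore assume that $\pi$ is a path of type $\vl$ whose pieces $\pi([j/M,(j+1)/M])$ are segments lying in closed alcoves. This holds both for first rows and for Hecke paths.

Let $\widetilde Q$ be the variety of sequences $(x_0,\ldots,x_{nM})$ in $\mathcal B$ such that each pair $(x_j,x_{j+1})$ is $G(\cO)$-conjugate to $(\pi(j/M),\pi((j+1)/M))$. Choosing the points one at a time presents $\widetilde Q$ as a tower of fibre bundles. Put $y=\pi(j/M)$ and $\eta_\pm=\pi'_\pm(j/M)$. The fibre of choices for $x_{j+1}$ is the orbit $X$ of the direction $\eta_+$ under $G(\cO)\cap P_y$. Since $y$ and $y+\epsilon\eta_+$ are dominant for small $\epsilon>0$, \ref{B2} gives $\dim X=|S(\eta_+)\cap\Phi_y|$. So $X$ is irreducible, and it contains as a dense subset the Schubert cell of $\eta_+$ for the standard Borel subgroup of $L_y$. Thus $\widetilde Q$ is irreducible, and its dimension is the sum in \eqref{dim}.

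The set $Q(\pi)$ consists of those sequences that trace a geodesic on each interval $[i-1,i]$. This amounts to $|d(x_{(i-1)M},x_{iM})|\ge|\lambda^i|$, so it is an open condition. It holds if and only if, whenever $j/M\notin\Z$, the edge leaving $x_j$ is opposite to the edge arriving there. Move the arriving edge into $V_+$. The directions opposite to $-\eta_-$ form the open cell of the flag variety $L_y\eta_-$ centred at $\eta_-$, and a cocharacter of $T$ contracts this cell to $\eta_-$. The cell therefore meets the $T$-stable set $X$ if and only if $\eta_-\in\overline X$. By the description of Schubert varieties in terms of Bruhat order, this is the Hecke condition at $j/M$.

It remains to evaluate the sum. Put
\[
\phi_y(\alpha)=\lceil\alpha(y)\rceil-\alpha(y),\qquad F(y,\eta)=\sum_{\alpha\in S(\eta)}\phi_y(\alpha).
\]
A piece from $y$ to $y'$ with velocity $\eta\in W\lambda^i$ contributes
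\[
\sum_{\alpha\in S(\eta)}\bigl(\lceil\alpha(y')\rceil-\lceil\alpha(y)\rceil\bigr)=\tfrac1M\langle\rho,\lambda^i+\eta\rangle+F(y',\eta)-F(y,\eta).
\]
Since $\pi$ is closed and $F$ vanishes at points of $\Lambda$, we obtain
\[
\langle\rho,|\vl|\rangle-\dim Q(\pi)=\sum_{t\notin\Z}\bigl(F(\pi(t),\pi'_+(t))-F(\pi(t),\pi'_-(t))\bigr).
\]
Consider one step $\eta'=s_\beta\eta$ of a chain at $y$, and let $I=\{\alpha\in\Phi^+\mid s_\beta\alpha\notin\Phi^+\}$. The reflection $s_\beta$ preserves $\phi_y$ and maps $S(\eta)\setminus I$ onto $S(\eta')\setminus I$. For $\alpha\in I$ we have $\alpha(\beta^\vee)>0$, so $\alpha(\eta')>\alpha(\eta)$. Hence $S(\eta')\cap I$ is the disjoint union of $S(\eta)\cap I$ and a set $E$ containing $\beta$. The step increases $|S|$ by $|E|$, increases $|S\cap\Phi_y|$ by $|E\cap\Phi_y|$, and increases $F$ by $\sum_{\alpha\in E}\phi_y(\alpha)\ge0$. This proves the inequality, and shows that equality means $E\subset\Phi_y$ at every step.

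For an LS path $E=\{\beta\}$ at every step, so equality holds. Conversely, suppose that equality holds. Bruhat order on a flag variety of $L_y$ is graded, so we may choose the chains with $|E\cap\Phi_y|=1$ at every step. Then $|E|=1$, and $\pi$ is an LS path.
\end{proof}

There are finitely many Hecke paths of type $\vl$. So each component $Z$ is the closure of $Q(\pi)$, where $\pi$ is the first row of $D_Z$, and the top components correspond bijectively to the LS paths of type $\vl$.

\subsection{Bending and a Local Rule on Every Component}\label{sec:bending}
The next lemma is the source of both local rules.

\begin{Lem}\label{lem:bending}
Let $p$ be a generic point of any component $Z$, and let $s<t<s+n$. Suppose that $g\in H$ satisfies $gp(s+a)=x+a\xi$ and $gp(t+b)=y+b\eta$ in $V$ for all small $a,b\ge0$. Then there is no root $\alpha$ with
\[
\alpha(x)=\alpha(y)\in\Z\qquad\text{and}\qquad\alpha(\xi)\alpha(\eta)>0 .
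\]
\end{Lem}

\begin{proof}
The statement is periodic and symmetric in the two points, so we may assume $0\le s<t<n$. Suppose that $\alpha$ exists. Changing its sign if necessary, we may assume that $\alpha(\xi)$ and $\alpha(\eta)$ are positive. Put $m=\alpha(x)$ and $h_c=g^{-1}u_\alpha(cz^m)g$ for $c\in\C$. This element fixes $p(s)$ and $p(t)$. Let $p_c$ be the closed path that equals $h_cp$ on $[s,t]$ and equals $p$ on the rest of $[0,n]$.

The points $p_c(i)$ depend algebraically on $c$, and $p_0=p$. By semicontinuity, for all but finitely many $c$ we have $|d(p_c(i-1),p_c(i))|\ge|\lambda^i|$ for all $i$. The path $p_c$ has length $|\lambda^i|$ on $[i-1,i]$, so it is then a geodesic there, and $p_c\in\Poly(\vl)$. Since $Z^\circ$ is open, we can choose $c\ne0$ with $p_c\in Z^\circ$. Then $D_{p_c}=D_p$.

For small $\epsilon>0$, the points $x'=x+\epsilon\xi$ and $y'=y+\epsilon\eta$ lie in $\{\alpha>m\}$. Let $r$ be the reflection in the wall $\{\alpha=m\}$. A computation in $SL_2$ gives $u_\alpha(cz^m)=v\dot rv$, where $\dot r$ acts on $V$ as $r$, and $v=u_{-\alpha}(c'z^{-m})$ fixes $\{\alpha\ge m\}$. Therefore
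\[
|D_{p_c}(s+\epsilon,t+\epsilon)|=|d(v\dot rvx',y')|=|y'-rx'|>|y'-x'|=|D_p(s+\epsilon,t+\epsilon)|,
\]
which is a contradiction.
\end{proof}

For $x,y\in V$, let $W_{x,y}$ be the subgroup of $W_a$ fixing both points. It is generated by the reflections in the walls through $x$ and $y$, and it acts on vectors through its linear part.

\begin{Thm}\label{thm:all}
Let $p$ be a generic point of any component $Z$ of $\Poly(\vl)$. The first row $\pi$ of $D_p$ determines $Z$, whose dimension is given by \eqref{dim}. The relative positions $\delta_{i,j}=\delta(p(i/M),p(j/M))$ satisfy the following rule for $i<j<i+nM$.

Choose a representative $(x,y)$ of $\delta_{i,j}$ and a closed chamber $C$ for the linear action of $W_{x,y}$. There are unique vectors $\xi\in-C$ and $\eta\in C$ such that each of the segments $[x,x+\xi]$ and $[y,y+\eta]$ lies in a closed alcove, $(x+\xi,y)$ represents $\delta_{i+1,j}$, and $(x,y+\eta)$ represents $\delta_{i,j+1}$. Then $(x+\xi,y+\eta)$ represents $\delta_{i+1,j+1}$, and
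\[
D_p\Bigl(\frac{i+a}M,\frac{j+b}M\Bigr)=\dom(y+b\eta-x-a\xi)\qquad(0\le a,b\le1).
\]
This rule computes all $\delta_{i,j}$, and the function $D_p$, from $\pi$.
\end{Thm}

\begin{proof}
The first assertion follows from Proposition \ref{prop:strata}. By \ref{B1}, an element of $H$ moves the edges starting at times $i/M$ and $j/M$ to segments $[x,x+\xi]$ and $[y,y+\eta]$ in $V$. By Lemma \ref{lem:bending}, no root of $W_{x,y}$ takes opposite signs on $-\xi$ and $\eta$. These two vectors thus lie in a common closed chamber, and after applying an element of $W_{x,y}$ this chamber is $C$. This proves the existence of $\xi$ and $\eta$, together with the two conclusions.

For uniqueness, suppose that $\eta'$ has the same properties as $\eta$. Let $W_x$ be the stabilizer of $x$ in $W_a$, and let $C_x$ be a closed chamber for its affine action. Every closed alcove lies in one closed chamber, so there are $w,w'\in W_x$ carrying $[y,y+\eta]$ and $[y,y+\eta']$ into $C_x$. The points $y+\eta$ and $y+\eta'$ are $W_x$-conjugate, and $C_x$ meets each orbit once. Hence $wy=w'y$ and $w(y+\eta)=w'(y+\eta')$. So $\eta$ and $\eta'$ are $W_{x,y}$-conjugate elements of $C$, and they are equal. The same argument applies to $\xi$.

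Finally, $\delta_{0,j}$ is represented by $(0,\pi(j/M))$, and $\delta_{j,j}$ by $(\pi(j/M),\pi(j/M))$. From these values the rule gives $\delta_{i,j}$ for $0\le i\le j\le nM$, row by row. The other values follow by periodicity and by exchanging the two points.
\end{proof}

\subsection{The Main Theorem}\label{sec:main}

\begin{Thm}\label{thm:main}
The assignment $Z\mapsto D_Z$ is a bijection from the top components of $\Poly(\vl)$ onto the integral affine growth diagrams of type $\vl$.
\end{Thm}

We first restate the local condition. A \emph{crease} of a piecewise affine map is an interior edge of its subdivision across which the affine piece changes. A segment in the $(s,t)$-plane is \emph{diagonal} if $s$ and $t$ increase together along it, and \emph{antidiagonal} if one increases while the other decreases. We call a piecewise affine map to $V_+$ \emph{reflecting} if
\begin{enumerate}[label=(R\arabic*)]
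\item\label{R1} it has no diagonal crease, and
\item\label{R2} near all but finitely many points of each antidiagonal crease, it has the form $\dom\circ f$ with $f$ affine.
\end{enumerate}
In \ref{R2} we may replace $f$ by $wf$ for any $w\in W$. So $f$ can be taken to be the affine piece on either side of the crease.

\begin{Lem}\label{lem:reflecting}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Two reflecting maps on a rectangle are equal if they agree on its top and left sides, or if they agree on its bottom and right sides.
\item A piecewise affine map $\gamma:St_n\to V_+$ has property (ii) of Definition \ref{def:diagram} if and only if it is reflecting.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The definition is invariant under a half turn, so we treat the top and left sides. Cut the rectangle along the horizontal lines through all endpoints and intersection points of creases of the two maps. By induction it suffices to treat one horizontal strip. The creases divide the strip into trapezoids, possibly triangles, on which both maps are affine, and their left and right sides are vertical or antidiagonal.

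We proceed from left to right. If the left side of a trapezoid is antidiagonal, then \ref{R2} determines the affine piece on it from the piece on the previous trapezoid. If the left side is vertical, then the top side has positive length, because the right side is not diagonal. The affine piece is then determined by its values on these two sides.

(b) Assume (ii), and let $(s,t)$ be an interior point. For small $a,b\ge0$, the vector $\gamma(s+a,t)+\gamma(s,t+b)-\gamma(s,t)$ is the midpoint of $\gamma(s+2a,t)$ and $\gamma(s,t+2b)$, so it is dominant. By \eqref{local}, $\gamma$ is affine on a small square with northwest corner $(s,t)$. This gives \ref{R1}. For \ref{R2}, take a small rectangle whose antidiagonal lies in the crease, and apply \eqref{local} to its subrectangles with the same northwest corner.

Conversely, let $\gamma$ be reflecting and affine on the top and left sides of a rectangle. Let $f$ be the affine map that agrees with $\gamma$ on these sides. Each crease of $\dom\circ f$ lies on a line $\{\alpha\circ f=0\}$ with $\alpha\in\Phi^+$. A diagonal line through the interior strictly separates the northeast corner from the southwest corner, whereas $\alpha\circ f\ge0$ at both. So $\dom\circ f$ is reflecting, and it equals $\gamma$ on the rectangle by (a).
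\end{proof}

The remaining ingredient is the following proposition, whose proof occupies \S\ref{sec:arcs}.

\begin{Prop}\label{prop:dilation}
For each top component $Z$ of $\Poly(\vl)$ and each integer $N\ge1$, there is a top component $Z'$ of $\Poly(N\vl)$ with $D_{Z'}=ND_Z$.
\end{Prop}

\begin{Prop}\label{prop:local}
If $Z$ is a top component, then $D_Z$ is an affine growth diagram.
\end{Prop}

\begin{proof}
We have already seen property (i), and \ref{R2} follows from \eqref{cells}. Suppose that $D_Z$ has a diagonal crease. Choose an interior point $(s,t)$ of the crease with $s$ rational, and choose $N$ with $Ns\in\Z$. Let $Z'$ be as in Proposition \ref{prop:dilation}, and let $p$ be a generic point of $Z'$. The point $p(s)$ is $G(\cK)$-conjugate to $(s-\lfloor s\rfloor)N\lambda^i\in\Lambda$ for some $i$, so it lies in $Gr$.

In the notation of Lemma \ref{lem:bending} we thus have $x\in\Lambda$. Hence every root with $\alpha(y-x)=0$ satisfies $\alpha(\xi)\alpha(\eta)\le0$. It follows that, for small $\epsilon>0$, no root takes both signs on the convex set
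\[
\{y-x+b\eta-a\xi\mid 0\le a,b\le\epsilon\}.
\]
This set therefore lies in one closed Weyl chamber, and $D_p=ND_Z$ is affine on $[s,s+\epsilon]\times[t,t+\epsilon]$. The crease enters the interior of this square, which is a contradiction.
\end{proof}

\subsubsection{Proof of Bijectivity}

\begin{Lem}\label{lem:first row}
An affine growth diagram of type $\vl$ is determined by its first row.
\end{Lem}

\begin{proof}
Let $i\in\Z$. The part of $St_n$ with $i\le s\le i+1$ consists of the rectangle $[i,i+1]\times[i+1,i+n]$ and two triangles. Property (i) prescribes the diagram on the triangles, and hence on the left and right sides of the rectangle. By Lemma \ref{lem:reflecting}, each of the rows $s=i$ and $s=i+1$ determines the diagram on this whole part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:strata}, taking the first row of $D_Z$ is a bijection from top components to LS paths of type $\vl$. By Proposition \ref{prop:local}, $D_Z$ is then an integral affine growth diagram. Conversely, the first row of an integral diagram $\gamma$ is an LS path of type $\vl$, so it is the first row of $D_Z$ for a unique top component $Z$. Lemma \ref{lem:first row} gives $\gamma=D_Z$.
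\end{proof}

\begin{Cor}\label{cor:symmetry}
An integral diagram satisfies $\gamma(s+n,t+n)=\gamma(s,t)$ and $\gamma(t,s+n)=\gamma(s,t)^*$. Its shift $(s,t)\mapsto\gamma(s+1,t+1)$ is an integral diagram of type $(\lambda^2,\ldots,\lambda^n,\lambda^1)$.
\end{Cor}

\begin{proof}
The two identities hold for every function $D_p$. The polygon spaces of the two types are homogeneous bundles over the $G(\cO)$-orbits of $\lambda^1$ and $(\lambda^1)^*$, which have the same dimension. They have the same fibre, namely the polygons with a fixed side of length $\lambda^1$, and their structure groups are connected by \ref{B2}. So their top components correspond, and the correspondence shifts $D_Z$.
\end{proof}

\begin{Rem}\label{rem:minuscule}
If the $\lambda^i$ are minuscule, we may take $M=1$. Hecke paths then break only at integer times, so all of them are LS paths and all components are top components. By Corollary \ref{cor:symmetry}, an integral diagram is affine on every unit segment of the grid $\Z^2$. Its restriction to $\Z^2$ therefore satisfies \eqref{local} on each unit square and determines the diagram. For $GL_m$ these restrictions are the diagrams of \cite{Akh}, with indices shifted by one.
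\end{Rem}

\subsection{Components of Smaller Dimension}\label{sec:examples}
The first example shows that Proposition \ref{prop:local} fails for components that are not top components. Its side lengths are those of an example of Kapovich, Leeb and Millson \cite{KLM}.

\begin{Ex}\label{ex:G2}
Let $G=G_2$. Identify $V$ with $\R^2$ so that the short coroots are the sixth roots of unity and $V_+$ is the sector between the angles $30^\circ$ and $60^\circ$. Take
\[
\lambda^1=\lambda^3=\bigl(\tfrac32,\tfrac{\sqrt3}2\bigr),\qquad\lambda^2=\bigl(\tfrac12,\tfrac{\sqrt3}2\bigr).
\]
The first row of a triangle is straight on $[0,1]$ and on $[2,3]$, since those sides have an end at $o$. On $[1,2]$ it is a loop based at $\lambda^1$. It can break only at $t=3/2$, because $|\alpha(\lambda^2)|\le2$ for all roots $\alpha$. Its velocities there are thus $-\beta^\vee$ and $\beta^\vee$ for a positive short coroot $\beta^\vee$, and dominance forces $\beta^\vee=(1,0)$. So there is exactly one Hecke path, and $\Poly(\vl)$ is irreducible. The break point is $y=(1,\sqrt3/2)$, where $\beta(y)=2$.

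By the proof of Proposition \ref{prop:strata}, every triangle is $G(\cO)$-conjugate to one that agrees with its first row on $[0,3/2]$ and satisfies
\[
p(t)=u_\beta(cz^2)\cdot\bigl(t-\tfrac12,\tfrac{\sqrt3}2\bigr)\qquad(\tfrac32\le t\le2)
\]
for some $c\ne0$. The element $u_\beta(cz^2)$ fixes $p(s)=s\lambda^1$ for $0\le s\le2/3$. In these ranges of $s$ and $t$ we get
\[
D_p(s,t)=\dom\bigl(t-\tfrac12-\tfrac32s,\ \tfrac{\sqrt3}2(1-s)\bigr).
\]
The argument of $\dom$ crosses the ray at angle $60^\circ$ along the segment $t=s+1$, $\frac12<s<\frac23$. This is a diagonal crease, so $D_p$ is not a growth diagram.
\end{Ex}

The second example shows that the local rules do not characterize components.

\begin{Ex}\label{ex:tripod}
Let $G=GL_3$, let $\theta$ be the highest root, and let $\vl=(\theta^\vee,\theta^\vee,\theta^\vee)$. The triangle with vertices $o$, $\theta^\vee$ and $u_\theta(z)\theta^\vee$ runs around a tripod with centre $\theta^\vee/2$. Any two legs can be moved to a line parallel to $\theta^\vee$, and no leg is traversed twice in the same direction. So the conclusion of Lemma \ref{lem:bending} holds, even without the requirement $\alpha(x)\in\Z$. As in the proofs of Theorem \ref{thm:all} and Proposition \ref{prop:local}, this triangle obeys both local rules.

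Its first row $\pi$ turns from $-\theta^\vee$ to $\theta^\vee$ at $y=\theta^\vee/2$. Here $\Phi_y=\{\pm\theta\}$ and $|S|$ jumps by $3$, so $\pi$ is not an LS path. All components for $GL_3$ are top components \cite[Theorem 1.3]{Hai}, so $Q(\pi)$ is not dense in a component.
\end{Ex}

\section{Combinatorics of Affine Growth Diagrams}\label{sec:combinatorics}
In this section we solve the local condition in closed form and deduce Theorem C.

\subsection{Rows and Pitman Transforms}
The function $\hw$ of \S\ref{sec:crystals} is continuous in the uniform norm and invariant under translation. If $\sigma:[s,t]\to V_+$ starts at the origin, then $\hw(\sigma)=\sigma(t)$.

Let $\alpha$ be a simple root, and let $\sigma:[s,t]\to V$ be a path with $\alpha(\sigma(s))\ge0$. Put
\[
m(u)=\min_{s\le v\le u}\alpha(\sigma(v)),\qquad R_\alpha\sigma(u)=\sigma(u)-\min(0,m(u))\,\alpha^\vee .
\]
The running minimum of $\alpha\circ R_\alpha\sigma$ is $\max(0,m(u))$. Hence $\sigma-\sigma(s)$ and $R_\alpha\sigma-\sigma(s)$ have the same image under $\cP_\alpha$. Since $\cP_{w_0}\cP_\alpha=\cP_{w_0}$, we have
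\begin{equation}\label{Ralpha}
\hw(R_\alpha\sigma)=\hw(\sigma)\qquad\text{and}\qquad R_\alpha\sigma(t)\ge\sigma(t).
\end{equation}

\begin{Prop}\label{prop:pitman}
Let $\gamma$ be an affine growth diagram and let $[r_0,r_1]\times[s,t]\subset St_n$. For $r\in[r_0,r_1]$, the value $\hw(\gamma(r,\cdot)|_{[s,t]})$ is independent of $r$, and $\gamma(r,t)-\gamma(r,s)$ is weakly increasing in $r$.
\end{Prop}

\begin{proof}
Subdivide the rectangle into polygons on which $\gamma$ is affine. Both quantities are continuous in $r$. So it suffices to compare two rows $r<r'$ in a small neighbourhood of a row containing no vertex of the subdivision. The strip between them is crossed by vertical and antidiagonal creases with disjoint projections to $[s,t]$. Cut it into rectangles $[r,r']\times[u_{k-1},u_k]$, with $s=u_0<\cdots<u_l=t$, each of which has either no crease or a single crease along its antidiagonal.

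Let $\sigma_k$ be the path that follows row $r'$ on $[s,u_k]$ and continues with a translate of row $r$. Then $\sigma_0$ is a translate of row $r$, and $\sigma_l$ is row $r'$. By \eqref{Ralpha}, it suffices to obtain $\sigma_k$ from $\sigma_{k-1}$ by a sequence of operators $R_\alpha$. If the $k$th rectangle has no crease, the two paths are equal.

Otherwise let $A=\gamma(r',u_{k-1})$ and $B=\gamma(r,u_k)$ be the values at the ends of the crease, and put $\zeta=A-\gamma(r,u_{k-1})$. Let $f$ be the affine piece on the northwest half. By \ref{R2}, the piece on the southeast half is $wf$ for some $w\in W$. This element fixes the dominant vectors $A$ and $B$. So it lies in $W_J$, where $J$ is the set of simple roots vanishing at both. The value of $\gamma$ at the southeast corner is $B+w\zeta$, and therefore $w\zeta$ is the unique $J$-dominant element of $W_J\zeta$.

For $\zeta'\in W_J\zeta$, let $\sigma[\zeta']$ be the path that follows row $r'$ on $[s,u_{k-1}]$, runs linearly from $A$ to $B+\zeta'$ on $[u_{k-1},u_k]$, and equals $\gamma(r,\cdot)+\zeta'$ on $[u_k,t]$. Then $\sigma[\zeta]=\sigma_{k-1}$ and $\sigma[w\zeta]=\sigma_k$. Suppose that $\alpha\in J$ and $\alpha(\zeta')<0$. The function $\alpha\circ\sigma[\zeta']$ is nonnegative on the first interval, falls from $0$ to $\alpha(\zeta')$ on the second, and is at least $\alpha(\zeta')$ on the third. Hence $R_\alpha\sigma[\zeta']=\sigma[s_\alpha\zeta']$. Finitely many such steps lead from $\zeta$ to $w\zeta$.
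\end{proof}

\subsection{Distances of an Arbitrary Polygon}

\begin{proof}[Proof of Theorem C]
The first row $\pi$ is a Hecke path. The break points of $M\pi$ lie in $\Lambda$, where $\Phi_y=\Phi$, so its chains can be refined to saturated chains in Bruhat order. Thus $M\pi$ is an LS path of type $M\vl$; such a dilation is also used in \cite{KM}. Let $Z'$ be the top component with first row $M\pi$. By Theorem \ref{thm:main}, $\gamma=\frac1MD_{Z'}$ is an affine growth diagram of type $\vl$ with first row $\pi$. It is unique by Lemma \ref{lem:first row}.

Write the $i$th side of $p$ as $u\mapsto h_i(z)\cdot u\lambda^i$ with $h_i\in G(\cK)$. By \eqref{matrix}, the segments $u\mapsto h_i(z^M)\cdot uM\lambda^i$ are the sides of a polygon $p'\in\Poly(M\vl)$ with $D_{p'}=MD_p$. This polygon lies in $Q(M\pi)\subset Z'$. Semicontinuity gives $D_{p'}\le D_{Z'}$, that is, $D_p\le\gamma$. Proposition \ref{prop:pitman}, applied to $[0,s]\times[s,t]$, gives
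\[
\hw(\pi|_{[s,t]})=\hw(\gamma(s,\cdot)|_{[s,t]})=\gamma(s,t).
\]

By periodicity and duality, equality for $0\le s\le t\le n$ is the same as $D_p=\gamma$. If $D_p=\gamma$, then \eqref{monge} is the second assertion of Proposition \ref{prop:pitman}. If $D_p\ne\gamma$, then $D_p$ is not a growth diagram, so it has a diagonal crease. Take a small rectangle $[s,s']\times[t,t']$ inside a square of the grid, with its main diagonal on this crease. By \eqref{cells}, on this rectangle $D_p=\dom\circ f$, where $f$ is the affine piece on the northeast half. The left side of \eqref{monge} minus the right side is then $f(s',t)-\dom f(s',t)$. This vector is $\le0$, and it is nonzero because there is a crease. So \eqref{monge} fails.

The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Proposition \ref{prop:dilation}}\label{sec:arcs}
The substitution $z\mapsto z^N$ multiplies distances by $N$, but the polygons that it produces fill only a small part of $\Poly(N\vl)$. We need a set of the right dimension on which distances are multiplied by $N$. We find it among the contact loci of a log resolution. The statement is suggested by the homogeneity of the tropical parametrization in \cite{GS}, which we do not use.

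\subsection{Contact Loci}
Let $Y$ be a smooth connected complex variety. A \emph{cylinder} in the arc space $Y(\cO)$ is the preimage of a constructible subset of some jet space $Y(\cO/z^k)$. Its codimension is the codimension of that subset.

Let $Y_0\subset Y$ be a divisor, and let $\mu:Y'\to Y$ be a log resolution of $Y_0$ that is an isomorphism outside $Y_0$. Let $\Delta_j$ be the components of $\mu^{-1}(Y_0)$, and write $K_{Y'/Y}=\sum_j\kappa_j\Delta_j$. After further blowups we may assume that all intersections of the $\Delta_j$ are connected. For a tuple $\mathbf m=(m_j)$ of nonnegative integers, let $C_{\mathbf m}\subset Y(\cO)$ be the image of the set of arcs of $Y'$ that have order $m_j$ along each $\Delta_j$.

\begin{Thm}[{\cite[Proposition 1.10 and Theorem 2.1]{ELM}}]\label{thm:ELM}
The sets $C_{\mathbf m}$ partition the set of arcs not contained in $Y_0$. The set $C_{\mathbf m}$ is nonempty if and only if the $\Delta_j$ with $m_j>0$ have a common point, and it is then a cylinder of codimension $\sum_jm_j(\kappa_j+1)$. Every nonempty cylinder $C$ satisfies $\codim C=\min_{\mathbf m}\codim(C\cap C_{\mathbf m})$.
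\end{Thm}

In particular, if $C_{\mathbf m}$ is nonempty, then so is $C_{N\mathbf m}$, and
\begin{equation}\label{codim scales}
\codim C_{N\mathbf m}=N\codim C_{\mathbf m}.
\end{equation}
Let $F$ be a nonzero rational function on $Y$ whose zeros and poles lie in $Y_0$. Its valuation along any arc in $C_{\mathbf m}$ is $\sum_jm_j\ord_{\Delta_j}F$. So $\val F$ is constant on $C_{\mathbf m}$, and it is $N$ times as large on $C_{N\mathbf m}$.

\subsection{Polygons as Arcs}
Let $\mathcal M(\vl)$ be the variety of chains $(g_0=o,g_1,\ldots,g_n)$ in $Gr$ with $d(g_{i-1},g_i)=\lambda^i$. It is smooth and irreducible of dimension $\langle2\rho,|\vl|\rangle$, and $\Poly(\vl)$ is the subvariety where $g_n=o$. The top components have codimension $\langle\rho,|\vl|\rangle$ in $\mathcal M(\vl)$.

Choose coordinates $T\cong\mathbb G_m^r$, let $\overline T=(\mathbb P^1)^r$, and put $Y=(G\times\overline T)^n$. An arc of $Y$ not contained in the boundary is a tuple $(k_1,a_1,\ldots,k_n,a_n)$ with $k_i\in G(\cO)$ and $a_i\in T(\cK)$. Let $A(\vl)$ be the set of such arcs with $a_i\in z^{\lambda^i}T(\cO)$ for all $i$. It is a smooth irreducible locally closed cylinder. Its codimension $c(\vl)$ is the sum of the absolute values of all coordinates of all the $\lambda^i$, so $c(N\vl)=Nc(\vl)$.

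Define
\[
q:A(\vl)\to\mathcal M(\vl),\qquad g_i=k_1a_1\cdots k_ia_i\cdot o .
\]
This map factors through a finite jet level. When only $k_i$ varies, the earlier vertices stay fixed, and $g_i$ ranges submersively over all points at distance $\lambda^i$ from $g_{i-1}$. Hence $q$ is a smooth surjection at each sufficiently high jet level. For constructible $S\subset\mathcal M(\vl)$ it follows that
\begin{equation}\label{codim q}
\codim q^{-1}(S)=c(\vl)+\codim_{\mathcal M(\vl)}S .
\end{equation}

The $i$th side of the chain attached to an arc is $u\mapsto k_1a_1\cdots a_{i-1}k_i\cdot u\lambda^i$. Put
\[
b=k_1a_1\cdots k_na_n,\qquad b_{ij}=a_ik_{i+1}a_{i+1}\cdots a_{j-1}k_j\quad(1\le i<j\le n).
\]
The chain is closed if and only if $d(o,b\cdot o)=0$. In that case the polygon $p$ satisfies
\begin{equation}\label{D from arcs}
D_p(i-1+u,\,j-1+v)=d(u\lambda^i,\,b_{ij}\cdot v\lambda^j)\qquad(0\le u,v\le1),
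\end{equation}
and these values determine $D_p$.

\subsection{Completing the Proof}

\begin{proof}[Proof of Proposition \ref{prop:dilation}]
Choose finitely many dominant weights that span the dual of $V$. Let $\mathcal F$ be the finite set consisting of the coordinates of the $a_i$ and those matrix entries of $b$ and of the $b_{ij}$, in the corresponding representations, that do not vanish identically. These are rational functions on $Y$. Let $Y_0$ be a divisor containing the boundary of $Y$ and all their zeros and poles, and form the sets $C_{\mathbf m}$.

By \eqref{codim q}, the cylinder $q^{-1}(Z^\circ)$ has codimension $c(\vl)+\langle\rho,|\vl|\rangle$. By Theorem \ref{thm:ELM}, it meets some $C_{\mathbf m}$ with
\[
\codim C_{\mathbf m}\le c(\vl)+\langle\rho,|\vl|\rangle .
\]
Fix an arc in the intersection. On any arc of $C_{N\mathbf m}$, each function in $\mathcal F$ has $N$ times the valuation that it has on the fixed arc. Applied to the coordinates of the $a_i$, this shows $C_{N\mathbf m}\subset A(N\vl)$. Applied to the entries of $b$, together with \eqref{matrix}, it shows that the associated chain is closed. Applied to the entries of the $b_{ij}$, together with \eqref{matrix} and \eqref{D from arcs}, it shows that this polygon has distance function $ND_Z$.

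Thus $q$ maps $C_{N\mathbf m}$ into the constructible set
\[
S=\{p\in\Poly(N\vl)\mid D_p=ND_Z\}.
\]
By \eqref{codim scales} and \eqref{codim q},
\[
\codim_{\mathcal M(N\vl)}S\le\codim C_{N\mathbf m}-c(N\vl)\le N\langle\rho,|\vl|\rangle .
\]
So $\dim S\ge\langle\rho,|N\vl|\rangle$, which by Proposition \ref{prop:strata} is the largest possible dimension of $\Poly(N\vl)$. Therefore $S$ contains a dense open subset of a top component $Z'$, and $D_{Z'}=ND_Z$.
\end{proof}

\end{document}
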